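\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\let\scr\mathscr
\def\Pb{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\dd{{\rm d}}
\def\II{{\bf I}}

\begin{document}

\title{One-step MLE-process and Adaptive Filtration\\ in Low Noise: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hidden linear Gaussian process with an unknown parameter is observed in
white noise of intensity $\ve\to0$. A short self-contained proof is given of
Kutoyants' two theorems for this model: the functional limit theorem, with
convergence of moments, for the One-step MLE-process, and the expansion of the
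error of the adaptive filter. Both are deduced from two elementary lemmas on
short time windows. One correction to the construction is needed: the grid of
the preliminary estimator must be refined from step $\ve^{1/3}$ to step
$\ve^{2/3}$. An example shows that both theorems fail with the original step.
\end{abstract}

\section{Introduction}

The Kalman--Bucy filter can be run only if the coefficients of the system are
known. When they contain an unknown parameter, one estimates it on-line and
feeds the estimator to the filter. The question is how much accuracy such an
adaptive filter loses.

This work gives a short proof of the answer found by Kutoyants \cite{Kut20}
for systems with small noise in the observations only. Maximum likelihood and
Bayesian estimators for this model were studied in \cite{Kut19}. Closely
related problems of volatility estimation are treated in \cite{GJ01},
\cite{R11}, and approximate filters with small noise in \cite{Pic91}. Adaptive
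filters of the same type were constructed in \cite{KZ21} for small noise in
both equations and in \cite{Kut25} for ergodic systems.

The system is
\begin{align}
\dd X_t&=f(\vt,t)Y_t\,\dd t+\ve\sigma(t)\,\dd W_t,& X_0&=0,\label{X}\\
\dd Y_t&=a(\vt,t)Y_t\,\dd t+b(\vt,t)\,\dd V_t,& Y_0&=y_0,\label{Y}
\end{align}
where $0\le t\le T$, the Wiener processes $V$ and $W$ are independent, and only
$X$ is observed. The filter $m(\vt,t)=\Ex_\vt(Y_t\mid X_s,\,s\le t)$ and its
error variance $\gamma(\vt,t)$ solve (see \cite{KB61}, \cite{LS01})
\begin{equation}\label{KB}
\dd m=am\,\dd t+\frac{\gamma f}{\ve^2\sigma^2}\,[\dd X_t-fm\,\dd t],\qquad
\gamma'=2a\gamma-\frac{\gamma^2f^2}{\ve^2\sigma^2}+b^2,
\end{equation}
with $m(\vt,0)=y_0$ and $\gamma(\vt,0)=0$. A prime denotes the derivative in
$t$, and a dot the gradient in $\vt$.

The construction of \cite{Kut20} has three stages. A discrete quadratic
variation on a learning interval $[0,\tau]$ gives a method of moments estimator
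(MME) $\check\vt$. One step of Fisher scoring turns it into the One-step
MLE-process $\vt^\star_{t,\ve}$. This process is then substituted into the
filter. Theorem~1 of \cite{Kut20} describes the limit of
$\ve^{-1/2}(\vt^\star_{t,\ve}-\vt_0)$, where $\vt_0$ is the true value, and
Theorem~2 describes the error of the adaptive filter. They are
Theorems~\ref{T1} and~\ref{T2} below. We refer throughout to the arXiv text of
\cite{Kut20}, and have not compared it with the journal version.

The first stage needs a correction. In \cite{Kut20} the quadratic variation is
computed with step $\ve^{1/3}$, and the MME is stated to have rate $\ve^{1/3}$.
With this step its rate is only $\ve^{1/6}$, and both theorems are false
(Example~\ref{E1}). We use the step $\ve^{2/3}$, which does give the stated
rate, and prove all conclusions of both theorems. Two conventions make the
construction well defined. We omit the last term of the quadratic variation,
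which may involve observations made after $\tau$, and we keep estimators in the
closed parameter set when substituting them into the coefficients.

The argument of \cite{Kut20} expands the random filter in $\vt$, uses three
lemmas and further estimates from \cite{Kut19}, takes tightness from
\cite{Kut17}, and analyses the random kernel of the adaptive filter on a good
event. We need none of these steps. The error caused by substituting
$\check\vt$, the derivative of the filter, and the errors of the optimal and
adaptive filters all solve equations of the form
\begin{equation}\label{fast}
\dd x_t=\ve^{-1}(h_t-Q_tx_t)\,\dd t+\ve^{-1/2}g_t\cdot\dd B_t,\qquad
Q_t\ge\kappa>0,
\end{equation}
with a Wiener process $B$. Lemma~\ref{L1} expresses $x_t$ through the noise in
a short window $[t-\delta,t]$. Lemma~\ref{L2} averages such expressions,
uniformly in time. The limit theorem then follows from the central limit
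theorem for martingales.

Freezing the coefficients of a fast equation, and the resulting variables
$\xi$ below, come from \cite{Kut19}, \cite{Kut20}. The moment bound in
Lemma~\ref{L1} is a standard Lyapunov estimate, cf.\ \cite{Pic91}. The proof of
Lemma~\ref{L2} adapts the classical splitting of an $m$-dependent sum
\cite{H63}. The step $\ve^{2/3}$ comes from the usual balance of bias and
variance for noisy quadratic variation \cite{ZMA05}.

\section{Model of observations}

Let $\Theta\subset\mathbb R^d$ be bounded and open, and fix $\vt_0\in\Theta$.
The following condition is assumed throughout.

\medskip\noindent
$\scr A$. {\it For $\vt$ in a neighbourhood of $\bar\Theta$ and $t\in[0,T]$,
the functions $a,b,f,\sigma$ have one continuous derivative in $t$ and two in
$\vt$, and $b,f,\sigma$ are positive.}
\medskip

Mixed derivatives are not assumed. Put $S=fb$ and $q=S/\sigma$, and choose
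$\kappa>0$ with $q\ge2\kappa$. The index $0$ on a coefficient means evaluation
at $\vt_0$, as in $S_0(t)=S(\vt_0,t)$. Taylor's formula with a small step $r$
shows that, for a function $F$ of $\vt$,
\begin{equation}\label{Landau}
|F|\le Cr^2\ \text{ and }\ |\ddot F|\le C\ \text{ near }\bar\Theta
\quad\text{imply}\quad |\dot F|\le C_1r\ \text{ on }\bar\Theta .
\end{equation}
Taking $F=S(\cdot,t)-S(\cdot,s)$ we get
$|\dot S_0(t)-\dot S_0(s)|\le C|t-s|^{1/2}$.

Expectations are taken under $\vt_0$, and $\ve$ is sufficiently small. We write
$z=O(r)$ if $\|z\|_{L^p}\le C_pr$ for {\it every} $p<\infty$. For a process
this bound is required to be uniform in $t$, and $z=O^*(r)$ means
$\sup_t|z_t|=O(r)$. These orders multiply, by H\"older's inequality. The
Lebesgue and It\^o integrals of an adapted $O(r)$ process are $O^*(r)$, by the
Minkowski and Burkholder--Davis--Gundy (BDG) inequalities. We call $z$ {\it
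tempered} if $z=O(\ve^{-n})$ for some $n$. Clearly $Y=O(1)$ and
$Y_t-Y_s=O(|t-s|^{1/2})$.

We use two classical theorems. The innovation theorem \cite{LS01} states that
\begin{equation}\label{innov}
\dd X_t=\bar M_t\,\dd t+\ve\sigma(t)\,\dd\bar W_t,\qquad
\bar M_t=f_0(t)m(\vt_0,t),
\end{equation}
where $\bar W$ is a Wiener process for the filtration of $X$. The martingale
central limit theorem \cite[Theorem 7.1.4]{EK86} concerns continuous vector
martingales starting from $0$. If their brackets converge in probability, for
each $t$, to a continuous deterministic matrix function $\Sigma_t$, then the
martingales converge in law in ${\cal C}[0,T]$ to the centred Gaussian process
with independent increments and covariance $\Sigma_t$.

\section{Auxiliary results}

Put $\delta=\ve^{3/4}$. Let $B$ be a Wiener process, possibly vector valued,
for a filtration $(\scr F_t)$. For $t\ge\delta$ define
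\[
J_t(h)=\frac1\ve\int_{t-\delta}^te^{-q_0(t)(t-s)/\ve}h_s\,\dd s,\qquad
\xi^B_t=\sqrt{\frac{q_0(t)}\ve}\int_{t-\delta}^te^{-q_0(t)(t-s)/\ve}\,\dd B_s .
\]
The variable $\xi_t^B$ is centred Gaussian and independent of
$\scr F_{t-\delta}$. Up to errors smaller than any power of $\ve$, its
components have variance $1/2$, and $J_t(1)=1/q_0(t)$.

\begin{lemma}\label{L1}
Let $r$ and $\mu$ be constant multiples of powers of $\ve$. Let the scalar
process $x$ solve \eqref{fast} on $[s_0,T]$ with adapted coefficients, where
$x_{s_0}$ is tempered and $h,g=O(r)$.
\begin{enumerate}
\item Then $x=O(r)$ on $[s_0+\delta,T]$.
\item Let $t\ge s_0+2\delta$. Suppose that $Q=q_0(t)+O(\mu)$ and
$g=g_*+O(r\mu)$ on $[t-\delta,t]$, where $g_*$ is
$\scr F_{t-\delta}$-measurable. Then
\[
x_t=J_t(h)+q_0(t)^{-1/2}\,g_*\cdot\xi^B_t+O(r\mu).
\]
The remainder is uniform in $t$ if the assumptions are.
\end{enumerate}
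\end{lemma}

\begin{proof}
For even $p\ge2$, It\^o's formula and Young's inequality bound the drift of
$x^p$:
\[
\ve^{-1}\Bigl[-pQx^p+px^{p-1}h+\tbinom p2x^{p-2}|g|^2\Bigr]
\le\ve^{-1}\bigl[-\kappa x^p+C_p(h^p+|g|^p)\bigr].
\]
Apply this to $e^{\kappa t/\ve}x_t^p$, localize, and use Fatou's lemma. We
obtain $\Ex x_t^p\le e^{-\kappa(t-s_0)/\ve}\,\Ex x_{s_0}^p+C_pr^p$. Since
$\delta/\ve=\ve^{-1/4}$, the first claim follows. Variation of constants with
the constant rate $q_0(t)$ gives
\[
x_t=e^{-q_0(t)\delta/\ve}x_{t-\delta}+J_t(h)+J_t\bigl((q_0(t)-Q)x\bigr)
+\frac1{\sqrt\ve}\int_{t-\delta}^te^{-q_0(t)(t-s)/\ve}g_s\cdot\dd B_s .
\]
The first and third terms are $O(r\mu)$ by the first claim. By the BDG
inequality, replacing $g_s$ by $g_*$ in the last term costs $O(r\mu)$.
\end{proof}

\begin{lemma}\label{L2}
Let $s_0\ge\delta$, and let $z=O(r)$ be a measurable adapted process on
$[s_0,T]$ with $\Ex(z_t\mid\scr F_{t-\delta})=0$. Then
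$\int_{s_0}^tz_s\,\dd s=O^*(r\sqrt\delta)$.
\end{lemma}

\begin{proof}
We have
\[
\int_{s_0}^tz_s\,\dd s=\int_{s_0}^{s_0+\delta}\ \sum_{j\ge0:\ s+j\delta\le t}
z_{s+j\delta}\ \dd s .
\]
For each $s$ the summands are martingale differences, at most $T/\delta$ in
number. By Burkholder's inequality the largest modulus of their partial sums is
$O(r/\sqrt\delta)$. Now integrate over $s$.
\end{proof}

\section{Nonparametric estimation}

Put $\Psi_t(\vt)=\int_0^tS(\vt,s)^2\,\dd s$ and $\varphi=\ve^{2/3}$. We estimate
$\Psi_t(\vt_0)$ by
\[
\Psi_{t,\ve}=\sum_{i=0}^{[t/\varphi]-2}D_i^2,\qquad
D_i=\frac{X_{(i+1)\varphi+\ve}-X_{(i+1)\varphi}}\ve
-\frac{X_{i\varphi+\ve}-X_{i\varphi}}\ve .
\]
Since $\varphi-\ve\ge3\delta$, this statistic is known at time $t-3\delta$.

\begin{proposition}\label{P1}
For $2\varphi\le t\le T$ we have
$\Psi_{t,\ve}-\Psi_t(\vt_0)=O(\sqrt t\,\ve^{1/3})$.
\end{proposition}

\begin{proof}
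The process $Z=f_0Y$ satisfies $\dd Z=(f_0'+a_0f_0)Y\dd t+S_0\,\dd V$, and
\[
D_i=\int w_i\,\dd Z+\int_{(i+1)\varphi}^{(i+1)\varphi+\ve}\sigma\,\dd W
-\int_{i\varphi}^{i\varphi+\ve}\sigma\,\dd W .
\]
Here $w_i$ is the trapezoid with support $[i\varphi,(i+1)\varphi+\ve]$ which
equals $1$ on $[i\varphi+\ve,(i+1)\varphi]$. Removing the drift of $Z$ we get
$D_i=G_i+O(\varphi)$, where $G_i$ is centred Gaussian with variance
$\int_{i\varphi}^{(i+1)\varphi}S_0^2\,\dd s+O(\ve)$. Hence
$D_i^2=G_i^2+O(\varphi^{3/2})$. The $G_i$ with even $i$ are independent, and so
are those with odd $i$. Therefore $\sum(G_i^2-\Ex G_i^2)=O(\sqrt{t\varphi})$ and
\[
\Psi_{t,\ve}-\Psi_t(\vt_0)
=O\bigl(\sqrt{t\varphi}+t\sqrt\varphi+t\ve/\varphi+\varphi\bigr)
=O(\sqrt t\,\ve^{1/3}).\qedhere
\]
\end{proof}

\section{Method of moments estimator}

Choose $0<\tau_1<\dots<\tau_d=\tau<T$. Let $\Psi^*(\vt)$ and $\Psi^*_\ve$ be
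the vectors with components $\Psi_{\tau_j}(\vt)$ and $\Psi_{\tau_j,\ve}$. The
MME $\check\vt$ is a measurable minimizer of $|\Psi^*_\ve-\Psi^*(\vt)|$ over
$\bar\Theta$. It solves the moment equations whenever they have a solution
there. The Fisher information is
\[
\II_\tau^t(\vt)=\int_\tau^t
\frac{\dot S(\vt,s)\dot S(\vt,s)^\top}{2S(\vt,s)\sigma(s)}\,\dd s .
\]
We consider two settings, one for each theorem.

\medskip\noindent
$\scr B$. {\it The points $\tau_j$ are fixed, the matrix $\dot\Psi^*(\vt_0)$ is
nonsingular, and $\inf_{|\vt-\vt_0|\ge\nu}|\Psi^*(\vt)-\Psi^*(\vt_0)|>0$ for
every $\nu>0$. For every $t_0\in(\tau,T]$ the matrix $\II_\tau^{t_0}(\vt)$ is
positive definite uniformly in $\vt\in\Theta$.}

\medskip\noindent
$\scr C$. {\it $\Theta=(\alpha,\beta)$, $\tau=\ve^{1/12}$, and
$\inf_{\vt\in\Theta}|\dot S(\vt,0)|>0$.}
\medskip

Condition $\scr B$ is implied by the hypotheses of \cite[Theorem 1]{Kut20}.
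The inequality in $\scr C$ is the hypothesis $\tilde{\scr C}_1$ of
\cite[Theorem 2]{Kut20}. Under $\scr C$, the function $\dot S$ has constant sign
and is separated from zero for small times. So in both settings
$\II_\tau^t(\vt)$ is invertible for $t>\tau$, and its inverse is bounded on
$\bar\Theta\times[t_0,T]$. Here and below $t_0$ is fixed, with $t_0>\tau$ under
$\scr B$ and $t_0>0$ under $\scr C$. Put
\[
\Delta=\vt_0-\check\vt,\qquad \rho=\ve^{1/3}\tau^{-1/2},
\qquad\text{so that}\qquad \sqrt\ve\le\sqrt\delta\le\rho\le1 .
\]

\begin{proposition}\label{P2}
Under $\scr B$ or $\scr C$ we have $\Delta=O(\rho)$.
\end{proposition}

\begin{proof}
In both cases $\tau|\vt-\vt_0|\le C|\Psi^*(\vt)-\Psi^*(\vt_0)|$ on
$\bar\Theta$. Under $\scr B$ this follows from nonsingularity near $\vt_0$ and
from identifiability elsewhere. Under $\scr C$ it follows from
$|\dot\Psi_\tau|\ge\tau/C$. By the definition of the MME,
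$|\Psi^*(\check\vt)-\Psi^*(\vt_0)|\le2|\Psi^*_\ve-\Psi^*(\vt_0)|$. Now apply
Proposition~\ref{P1}.
\end{proof}

\section{One-step MLE-process}

Two filters $M(\vt,t)$ for the trend $fY$ are used in \cite{Kut20}. Both solve
\begin{equation}\label{M}
\dd M=cM\,\dd t+\frac k\ve\,[\dd X_t-M\,\dd t],\qquad M(\vt,0)=f(\vt,0)y_0 .
\end{equation}
The {\it exact} filter is $M=fm$, with $c=a+f'/f$ and
$k=\gamma f^2/(\ve\sigma^2)$. The {\it reduced} filter has $c=0$ and $k=q$. For
either of them the One-step MLE-process is defined for $\tau<t\le T$ by
\begin{equation}\label{one}
\vt^\star_{t,\ve}=\check\vt+\II_\tau^t(\check\vt)^{-1}U_t,\qquad
U_t=\int_\tau^t\frac{\dot M(\check\vt,s)}{\ve\sigma(s)^2}
\,[\dd X_s-M(\check\vt,s)\,\dd s].
\end{equation}
Here $\check\vt$ is substituted into the versions of $M$ and $\dot M$ that are
continuous in $\vt$. Since $\check\vt$ is known at time $\tau-3\delta$, from
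that time on their equations hold with $\vt=\check\vt$ in the It\^o sense. Put
\[
\eta_{t,\ve}=\frac{\vt^\star_{t,\ve}-\vt_0}{\sqrt\ve},\qquad
\psi=\frac{\dot S_0}{\sqrt{S_0\sigma}},\qquad
\eta_t=\II_\tau^t(\vt_0)^{-1}\int_\tau^t\frac{\psi(s)}{\sqrt2}\,\dd w(s),
\]
where $w$ is a scalar Wiener process. Note that
$\II_\tau^t(\vt_0)=\frac12\int_\tau^t\psi\psi^\top\dd s$.

\begin{theorem}\label{T1}
Assume $\scr A$ and $\scr B$, and let $t_0\in(\tau,T]$. For either filter:
\begin{enumerate}
\item $\sup_{t_0\le t\le T}|\vt^\star_{t,\ve}-\vt_0|\to0$ in probability;
\item $\eta_{\cdot,\ve}\Longrightarrow\eta_\cdot$ in ${\cal C}[t_0,T]$, and
$\eta_t\sim{\cal N}\bigl(0,\II_\tau^t(\vt_0)^{-1}\bigr)$;
\item $\Ex|\eta_{t,\ve}|^p\to\Ex|\eta_t|^p$ for all $p>0$ and $t\in(\tau,T]$.
\end{enumerate}
\end{theorem}

We first collect the properties of the filters. If $\dot f'$ exists and is
continuous, then \eqref{N} below is simply the derivative of \eqref{M}, with
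$N=\dot M$. The correction $c_2$ serves only to avoid this extra assumption.

\begin{lemma}\label{L3}
For either filter, $0\le k\le C$ and $\sup_{\bar\Theta}(|M|+|\dot M|)$ is
tempered. There are deterministic functions $k_1,c_1,c_2$ of $(\vt,t,\ve)$ such
that $N=\dot M-c_2M$ solves
\begin{equation}\label{N}
\dd N=\Bigl(c-\frac k\ve\Bigr)N\,\dd t+c_1M\,\dd t
+\frac{k_1}\ve\,[\dd X_t-M\,\dd t],
\end{equation}
and on $\bar\Theta\times[\delta,T]$
\[
|k-q|\le C\ve,\qquad|k_1-\dot q|\le C\sqrt\ve,\qquad
\sqrt\ve\,|c_1|+|c_2|/\sqrt\ve\le\omega_\ve\to0 .
\]
For the reduced filter $\omega_\ve=0$.
\end{lemma}

\begin{proof}
For the reduced filter take $k_1=\dot q$ and $c_1=c_2=0$. For the exact filter
put $\Gamma=\gamma/\ve$. Then
$\ve\Gamma'=2\ve a\Gamma+b^2-\Gamma^2f^2/\sigma^2$ and $\Gamma(\vt,0)=0$, so
$0\le\Gamma\le C$. The difference $y=\Gamma-b\sigma/f$ solves
$\ve y'=-(k+q)y+O(\ve)$. Hence
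\[
|k-q|\le C\bigl(\ve+e^{-\kappa t/\ve}\bigr),\qquad
\int_s^tk\ge\kappa(t-s)-C\ve .
\]
The derivative $\dot\Gamma$, and then $\ddot\Gamma$, solves an equation
$\ve y'=2(\ve a-k)y+O(1)$ with $y(0)=0$. So both are bounded, and so are
$\dot k$ and $\ddot k$. By \eqref{Landau}, $|\dot k-\dot q|\le C\sqrt\ve$ for
$t\ge\delta$.

Let $e_j$ be the coordinate vectors, and let $\lambda$ have the components
\[
\lambda_j=\frac{\ln f(\vt+\sqrt\ve e_j,t)-\ln f(\vt-\sqrt\ve e_j,t)}{2\sqrt\ve}.
\]
Uniform continuity of $\ddot f$ and $f'$ gives
$c_2:=\dot f/f-\lambda=o(\sqrt\ve)$ and $\lambda'=o(1/\sqrt\ve)$, uniformly.
We have $N=f(\dot m+\lambda m)$. Differentiating the first equation of
\eqref{KB} in $\vt$ and using the product rule, we obtain \eqref{N} with
$k_1=\dot k-kc_2$ and $c_1=\dot a+\lambda'-kc_2/\ve$. These functions satisfy
the stated bounds.

Finally, for either filter, variation of constants gives
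$M(\vt,t)=H_0(\vt,t)+\int_0^tH(\vt,s,t)\,\dd X_s$. The deterministic functions
$H_0,H$ and their first two derivatives in $\vt$ are bounded by $C\ve^{-3}$,
because $k\ge0$ and $k,\dot k,\ddot k$ are bounded. (For the exact filter,
solve the equation for $m$ and multiply by $f$.) Thus, in every $L^p$, the
fields $\ve^3M$ and $\ve^3\dot M$ are bounded and Lipschitz in $\vt$, uniformly
in $t$ and $\ve$. By Kolmogorov's continuity criterion their suprema over
$\bar\Theta$ are $O(1)$.
\end{proof}

Both theorems rest on an approximation of $\eta_{t,\ve}$ by means of the
martingale
\[
L_t=\int_\delta^t\psi(s)\,\xi_s\,\dd\bar W_s,\qquad \xi=\xi^{\bar W},
\]
where $L_t=0$ for $t\le\delta$. Note that $L=O^*(1)$.

\begin{proposition}\label{P3}
Under $\scr B$ or $\scr C$, for either filter, we have on $[t_0,T]$
\[
\eta_{t,\ve}=\II_\tau^t(\vt_0)^{-1}(L_t-L_\tau)
+O^*\bigl(\ve^{1/6}/\tau+\omega_\ve\bigr).
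\]
\end{proposition}

\begin{proof}
We use the filtration of $X$ and evaluate $M$, $N$ and their coefficients at
$\check\vt$. Let $\bar c,\bar k$ be the coefficients of the exact filter at
$\vt_0$. By \eqref{innov},
$\dd\bar M=\bar c\bar M\,\dd t+\bar k\sigma\,\dd\bar W$. Hence $\bar M=O(1)$ and
$\bar M_s=\bar M_{t-\delta}+O(\sqrt\delta)$ for $s\in[t-\delta,t]$. Put
\[
u=(\bar M-M)/\sqrt\ve,\qquad v=N/\sqrt\ve,\qquad Q=k-\ve c\ge\kappa .
\]
On $[\tau-3\delta,T]$ the processes $u$ and $v$ are tempered and solve
\begin{align}
\dd u&=\ve^{-1}\bigl[\sqrt\ve(\bar c-c)\bar M-Qu\bigr]\dd t
+\ve^{-1/2}(\bar k-k)\sigma\,\dd\bar W,\label{u}\\
\dd v&=\ve^{-1}\bigl[\sqrt\ve\,c_1M+k_1u-Qv\bigr]\dd t
+\ve^{-1/2}k_1\sigma\,\dd\bar W.\label{v}
\end{align}
By Lemma~\ref{L3}, Proposition~\ref{P2} and the H\"older continuity of
$\dot S_0$, on each window $[t-\delta,t]$
\[
Q=q_0(t)+O(\rho),\qquad(\bar k-k)\sigma=\dot S_0(t)^\top\Delta+O(\rho^2),
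\qquad k_1\sigma=\dot S_0(t)+O(\rho).
\]
Apply Lemma~\ref{L1} to \eqref{u} with $s_0=\tau-3\delta$ and $r=\mu=\rho$. In
particular $u=O(\rho)$ and $M=\bar M+O(\sqrt\ve\rho)$ after time
$\tau-2\delta$. Then apply it to the components of \eqref{v} with
$s_0=\tau-2\delta$, $r=1$ and $\mu=\rho$. Since $\dot S_0/\sqrt{q_0}=\sigma\psi$,
we obtain on $[\tau,T]$
\begin{equation}\label{uv}
u_t=\sigma\psi^\top\!\Delta\;\xi_t+P_t+O(\rho^2),\qquad
\dot M_t/\sqrt\ve=\sigma\psi\,\xi_t+R_t+O(\rho),
\end{equation}
where
\[
P_t=\sqrt\ve\,J_t(\bar c-c)\,\bar M_{t-\delta}=O(\sqrt\ve),\qquad
R_t=\Bigl(\sqrt\ve\,J_t(c_1)+\frac{c_2(t)}{\sqrt\ve}\Bigr)\bar M_{t-\delta}
=O(\omega_\ve).
\]
The variables $P_t$, $R_t$ and $\Delta$ are $\scr F_{t-\delta}$-measurable.

By \eqref{innov},
\begin{equation}\label{score}
U_t=\int_\tau^t\frac{\dot M}{\sqrt\ve}\,\frac u{\sigma^2}\,\dd s
+\int_\tau^t\frac{\dot M}\sigma\,\dd\bar W_s .
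\end{equation}
Put $\rho_*=\rho^2+\sqrt\ve\,\omega_\ve$. By \eqref{uv} the second integral is
$\sqrt\ve(L_t-L_\tau)+O^*(\rho_*)$. The first integrand is
$\frac12\psi\psi^\top\Delta+z+O(\rho_*)$, where
\[
z=\psi\psi^\top\!\Delta\,(\xi^2-\Ex\xi^2)
+\sigma^{-1}\bigl(P\psi+R\,\psi^\top\!\Delta\bigr)\xi .
\]
We have $z=O(\rho)$ and $\Ex(z_t\mid\scr F_{t-\delta})=0$. By Lemma~\ref{L2}
the integral of $z$ is $O^*(\rho\sqrt\delta)$, and $\rho\sqrt\delta\le\rho^2$.
Therefore
\[
U_t=\II_\tau^t(\vt_0)\Delta+\sqrt\ve\,(L_t-L_\tau)+O^*(\rho_*).
\]
In particular $U=O^*(\rho)$. On $[t_0,T]$ we also have
$\II_\tau^t(\check\vt)^{-1}=\II_\tau^t(\vt_0)^{-1}+O^*(\rho)$. Substitute these
expansions into
$\sqrt\ve\,\eta_{t,\ve}=-\Delta+\II_\tau^t(\check\vt)^{-1}U_t$. The terms
$\Delta$ cancel, and $\rho_*/\sqrt\ve=\ve^{1/6}/\tau+\omega_\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L2},
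\begin{equation}\label{br}
\langle L\rangle_t=\int_\delta^t\psi\psi^\top\xi_s^2\,\dd s
=\II_0^t(\vt_0)+O(\sqrt\delta).
\end{equation}
The martingale central limit theorem gives
$L\Longrightarrow2^{-1/2}\int_0^\cdot\psi\,\dd w$ in ${\cal C}[0,T]$, and
Proposition~\ref{P3} yields the second claim. The same proposition gives
$\eta_{\cdot,\ve}=O^*(1)$. This implies the first claim and, by uniform
integrability, the third.
\end{proof}

\section{Adaptive filtration}

Assume now $\scr C$. Let $\theta_t$ be the point of $[\alpha,\beta]$ nearest to
$\vt^\star_{t,\ve}$. The adaptive filter is the solution of
\begin{equation}\label{ad}
\dd\hat m_t=\frac{b(\theta_t,t)}{\ve\sigma(t)}
\bigl[\dd X_t-f(\theta_t,t)\hat m_t\,\dd t\bigr],\quad\tau<t\le T,\qquad
\hat m_\tau=m(\check\vt,\tau).
\end{equation}
Introduce
\[
\hat\eta_{t,\ve}=\frac{L_t}{\II_0^t(\vt_0)},\qquad
\zeta_{t,\ve}=\sqrt{\frac{b_0(t)\sigma(t)}{f_0(t)}}\,(\xi^V_t-\xi^W_t),\qquad
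\mathbb A=\bigl\{|\vt^\star_{t,\ve}-\vt_0|\le\ve^{3/8}\bigr\}.
\]

\begin{theorem}\label{T2}
Assume $\scr A$ and $\scr C$, use the reduced filter in \eqref{one}, and fix
$t\in(0,T]$.
\begin{enumerate}
\item The error of the optimal filter is
\[
\frac{Y_t-m(\vt_0,t)}{\sqrt\ve}=\zeta_{t,\ve}+O(\ve^{3/4}).
\]
\item The error of the adaptive filter is
\[
\frac{Y_t-\hat m_t}{\sqrt\ve}
=\frac{\dot f_0(t)}{f_0(t)}\,\hat\eta_{t,\ve}\,Y_t+\zeta_{t,\ve}+O(\ve^{1/24}).
\]
The vector $(\hat\eta_{t,\ve},\xi^V_t,\xi^W_t,Y_t)$ converges in law to a
vector with independent components, of which the first three are centred normal
with variances $\II_0^t(\vt_0)^{-1}$, $\frac12$, $\frac12$. Moreover, for every
$p>0$,
\[
\Ex(\hat\eta_{t,\ve}Y_t)^2\to\II_0^t(\vt_0)^{-1}\,\Ex Y_t^2,\qquad
\Pb(\mathbb A^c)\le C_p\,\ve^p .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{L1} with $B=(V,W)$, the filtration of $B$, and
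$g_*=b_0(t)(1,-1)$. Then $q_0(t)^{-1/2}g_*\cdot\xi^B_t=\zeta_{t,\ve}$.

The process $(Y-m(\vt_0,\cdot))/\sqrt\ve$ is centred Gaussian with bounded
variance $\gamma/\ve$. It solves \eqref{fast} with
\[
Q=\bar k-\ve a_0,\qquad h=0,\qquad g=(b_0,-\bar k\sigma/f_0).
\]
Since $\bar k=q_0+O(\ve)$ on $[\delta,T]$, Lemma~\ref{L1} with $s_0=t/2$, $r=1$
and $\mu=\delta$ proves the first claim.

The process $x=(Y-\hat m)/\sqrt\ve$ solves \eqref{fast} with
\[
Q_s=q(\theta_s,s),\quad g_s=\bigl(b_0(s),-b(\theta_s,s)\bigr),\quad
h_s=\Bigl[\sqrt\ve\,a_0(s)+\frac{b(\theta_s,s)}{\sigma(s)}\,
\frac{f(\theta_s,s)-f_0(s)}{\sqrt\ve}\Bigr]Y_s .
\]
The value $x_\tau$ is tempered by Lemma~\ref{L3}, and $h,g=O(\ve^{-1/2})$. So
$x_{t/2}$ is tempered by Lemma~\ref{L1}. Proposition~\ref{P3} gives
$\eta_{s,\ve}=O(1)$ on $[t/2,T]$. The projection onto $[\alpha,\beta]$ is the
identity near $\vt_0$, so on this interval
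\[
\theta_s-\vt_0=O(\sqrt\ve),\qquad
f(\theta_s,s)-f_0(s)=\sqrt\ve\,\dot f_0(s)\,\eta_{s,\ve}+O(\ve),\qquad h=O(1).
\]
We have $L_\tau=O(\sqrt\tau)$, with $\sqrt\tau=\ve^{1/24}$, and
$L_t-L_s=O(\sqrt\delta)$ for $s\in[t-\delta,t]$. For such $s$,
Proposition~\ref{P3} thus gives $\eta_{s,\ve}=\hat\eta_{t,\ve}+O(\ve^{1/24})$,
and hence
\[
h_s=q_0(t)\,\frac{\dot f_0(t)}{f_0(t)}\,\hat\eta_{t,\ve}Y_t+O(\ve^{1/24}).
\]
Lemma~\ref{L1} with $s_0=t/2$, $r=1$ and $\mu=\sqrt\ve$ now proves the second
expansion.

It remains to find the limit law. Put $A_t=\int_0^ta_0\,\dd s$. By \eqref{KB}
and \eqref{innov},
\[
m(\vt_0,t)=e^{A_t}(y_0+K_t),\qquad
K_t=\int_0^te^{-A_s}\,\frac{\bar k\sigma}{f_0}\,\dd\bar W_s .
\]
Here $\langle K\rangle_t\to\int_0^te^{-2A}b_0^2\,\dd s$. The bracket
$\langle K,L\rangle_t$ is the integral of $\xi$ against a bounded deterministic
function, so it is $O(\sqrt\delta)$ by Lemma~\ref{L2}. By \eqref{br} and the
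martingale central limit theorem, $(K,L)$ converges to a pair of independent
Gaussian processes. Since $Y_t=m(\vt_0,t)+O(\sqrt\ve)$, the pair
$(\hat\eta_{t,\ve},Y_t)$ has the stated limit. This pair differs by
$O(\sqrt\delta)$ from its value at time $t-\delta$, while $\xi^V_t$ and
$\xi^W_t$ are independent of that value and of each other. This proves the
joint convergence.

All moments of $\hat\eta_{t,\ve}Y_t$ are bounded, so its second moment converges
to that of the limit. Finally,
$\Pb(\mathbb A^c)\le\ve^p\,\Ex|\eta_{t,\ve}|^{8p}\le C_p\ve^p$.
\end{proof}

\begin{remark}
Theorem~\ref{T2} contains the conclusions of \cite[Theorem 2]{Kut20}. There the
second expansion is stated only on $\mathbb A$, with a remainder
$O(\ve^{q_*})$ for some $q_*>0$. The first is written as
$\zeta_{t,\ve}(1+O(\ve^{1/2}))$. This form follows from ours, with the order
understood in probability, because $1/\zeta_{t,\ve}$ is bounded in probability.
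The integrals defining $\xi$ and $L$ start from $0$ in \cite{Kut20}. This
changes $\xi_t$ by less than any power of $\ve$ and $L_t$ by $O(\sqrt\delta)$,
and both changes are absorbed by the remainders.
\end{remark}

\begin{example}\label{E1}
We show that both theorems fail with the step $\varphi=\ve^{1/3}$. Take $a=0$,
$b=\sigma=1$ and $f=\vt\in(\alpha,\beta)$ with $\alpha>0$. Let $\tau$ be fixed
or equal to $\ve^{1/12}$. Then $\scr A$ holds, and so does $\scr B$ or $\scr C$
respectively. Let $\ve\to0$ along the sequence on which
$\tau/\varphi=n+\frac12$ with integer $n$. Note that $n\le T\ve^{-1/3}$.

The statistic of \cite{Kut20} is $\sum_{i<n}D_i^2$. Along our sequence it is
known at time $\tau-3\delta$. Since
$D_i=\vt_0(V_{(i+1)\varphi}-V_{i\varphi})+O(\sqrt\ve)$, it equals
$\tau[\vt_0^2\chi_n^2/n+O(1/n)]$, where $\chi^2_n$ is a chi-square variable with
$n$ degrees of freedom. With probability tending to one the moment equation is
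solvable and this statistic equals $\tau\check\vt^2$. Hence
$\sqrt n\,\Delta\Longrightarrow{\cal N}(0,\vt_0^2/2)$.

For both filters $c=0$, and $k$ equals $\vt\tanh(\vt t/\ve)$ or $\vt$. We may
take $N=\dot M$, $c_1=0$ and $k_1=\dot k$ in \eqref{N}. Solve \eqref{u} and
\eqref{v} on $[t-\delta,t]$. Up to errors smaller than any power of $\ve$, we
get for $t\ge\tau$
\[
u_t=\frac\Delta{\sqrt\ve}\int_{t-\delta}^te^{-\check\vt(t-s)/\ve}\,\dd\bar W_s,
\qquad
v_t=\frac1{\sqrt\ve}\int_{t-\delta}^t\Bigl(1+\Delta\,\frac{t-s}\ve\Bigr)
e^{-\check\vt(t-s)/\ve}\,\dd\bar W_s .
\]
To the same accuracy,
$\Ex(u_tv_t\mid\scr F_{t-\delta})=\Delta/(2\check\vt)+\Delta^2/(4\check\vt^2)$.
Since $\II_\tau^t(\check\vt)=(t-\tau)/(2\check\vt)$, formula \eqref{score} and
Lemma~\ref{L2} give, for fixed $t\ge t_0$,
\[
\vt^\star_{t,\ve}-\vt_0=\frac{\Delta^2}{2\check\vt}+O(\ve^{3/8}).
\]
As $n\ve^{3/8}\to0$, it follows that
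$n(\vt^\star_{t,\ve}-\vt_0)\Longrightarrow\vt_0\chi_1^2/4$. Thus
$\eta_{t,\ve}\to\infty$ in probability and $\Pb(\mathbb A^c)\to1$.
\end{example}

\section{Discussion}

The proofs use only two properties of the $\bar\Theta$-valued estimator
$\check\vt$: it is known at time $\tau-3\delta$, and its error is $O(\rho)$.
Any other preliminary estimator with these properties can replace the MME.

The expansions of Theorem~\ref{T2} hold in every $L^p$, with no exceptional
event. Subtracting one from the other gives
\[
\ve^{-1}\,\Ex\bigl(\hat m_t-m(\vt_0,t)\bigr)^2\longrightarrow
\frac{\dot f_0(t)^2\,\Ex Y_t^2}{f_0(t)^2\,\II_0^t(\vt_0)},
\]
which is the constant in the minimax bound discussed in \cite{Kut20}.

\end{document}
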